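\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbR}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comp}{\mathsf{c}}

\begin{document}

\title{On the Perimeter of the Alpha-Shape: A Proof by Comparing Areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias-Castro and Rodr\'iguez-Casal showed that the length of the alpha-shape of $n$ uniform points in a smooth planar domain estimates the perimeter of the domain at the rate $(\log(n)/n)^{2/3}$. We give a short proof of their deviation inequality. It compares the linear coefficients of two quadratic area functions, and needs no information on how the edges of the alpha-shape fit together.
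\end{abstract}

\section{Introduction}

Length is harder to recover from a sample than area. A set squeezed between two others has its area squeezed between theirs, but without convexity its perimeter can be arbitrarily large. The usual remedy is to match the estimated boundary with the true one, point by point, and to compare tangents. Most of the work then goes into the matching.

We show that for the alpha-shape it is enough to squeeze areas. The data $\cX_n=\{X_1,\dots,X_n\}$ are independent and uniform on a compact set $S\subset\bbR^2$, and the quantity to be estimated is $\lambda(\partial S)$, where $\lambda$ is length (one-dimensional Hausdorff measure).

\subsection{Related work}

For smooth convex $S$, the rate $n^{-2/3}$ for the perimeter of the convex hull goes back to \citet{RS}. \citet{CFP} drop convexity and prove consistency for the $r$-convex hull. The theorem we reprove is due to \citet{AR}. They bound the length, position and direction of each edge of the alpha-shape. They then show that the edges form closed polygons on which the metric projection is a bijection onto $\partial S$, and conclude with a length comparison theorem from \citet{Morvan}. \citet{ACF} treat the $\alpha$-convex hull in any dimension, also by proving that the projection is one-to-one. See \citet{ACDL} for related homeomorphism results on alpha-complexes.

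Our tools come from another line of work. Recovering the coefficients of a Steiner polynomial from its values is a classical device \citep{Federer}. Versions of it have been used to build estimators by \citet{CCM}, \citet{HKS}, \citet{CP} and \citet{CC}. The sets $W_u$ below are complements of the double offsets of \citet{CCLT07,CCLT09}, and claim (b) in the proof of Proposition~\ref{prp:poly} is an elementary case of their bound on the reach of the complement of an offset. The duality between the alpha-shape and a union of discs is developed by \citet{Edel}. Our contribution is to observe that these tools make the matching unnecessary.

We keep two local ideas from \citet{AR}: the lens in Lemma~\ref{lem:lens}, and the reason why an edge has only one empty disc in Proposition~\ref{prp:edges}. Estimates like Lemma~\ref{lem:angle} appear there and in \citet{ACF}, and the covering argument in Section~\ref{sec:main} is standard in set estimation \citep{W97}. All of these steps are proved below.

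\subsection{The $r$-rolling condition}

We assume throughout that $S$ is nonempty and compact, and that $S$ and its complement $S^\comp$ satisfy the $r$-rolling condition. This means that each $y\in\partial S$ is on the boundary of two open discs of radius $r$, one inside $S$ and one inside $S^\comp$. Being disjoint, the discs are tangent at $y$. Writing $B(x,\rho)$ for the open disc with center $x$ and radius $\rho$, we thus have a unit vector $\eta_y$ with
\begin{equation}\label{roll}
B(y-r\eta_y,r)\subset S,\qquad B(y+r\eta_y,r)\subset S^\comp .
\end{equation}
We quote one standard fact about such sets \citep[Th.~1]{W97}, see also \citet{W99}: {\em $\partial S$ is a finite disjoint union of simple closed $C^1$ curves with unit normal $\eta$, and $\|\eta_y-\eta_{y'}\|\le\|y-y'\|/r$.} It serves only to derive Steiner's formula for $S$.

\subsection{The estimator}

Let $\cX\subset\bbR^2$ be finite. The segment joining two points of $\cX$ is an {\em $\alpha$-edge} if both points are on the boundary of an open disc of radius $\alpha$ that contains no point of $\cX$. The {\em $\alpha$-shape} $C_\alpha(\cX)$ is the union of the $\alpha$-edges \citep{EKS}, and the estimator is $\lambda(C_\alpha(\cX_n))$.

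\subsection{Main result}

\begin{thm}[\citealp{AR}]\label{thm:main}
Suppose that $S\subset\bbR^2$ is compact, that $S$ and $S^\comp$ satisfy the $r$-rolling condition, and that $0<\alpha<r$. Let $\cX_n$ consist of $n$ independent uniform points of $S$. Then, with $t_0=1/2$ and a constant $A$ determined by $(\alpha,r,\diam(S))$,
\begin{equation}\label{main}
\P\left(\left|\frac{\lambda(C_\alpha(\cX_n))}{\lambda(\partial S)}-1\right|>t\right)\le A n^2\exp(-nt^{3/2}/A),\qquad 0\le t\le t_0 .
\end{equation}
\end{thm}

\begin{rem}
The idea is as follows. Dilating $S$ by $u$ gives a set whose area is quadratic in $u$, with linear coefficient $\lambda(\partial S)$. Dilating the sample by $\alpha$ and then eroding by $\alpha-u$ gives almost the same set. Its area is also quadratic in $u$, and the linear coefficient is the length of the $\alpha$-shape with each edge replaced by an arc of radius $\alpha$. Two quadratics that are close at three points have close coefficients.
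\end{rem}

\subsection{Content}

Section~\ref{sec:geom} contains three short computations about $S$. Section~\ref{sec:edges} gives a deterministic error bound, from which Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. Section~\ref{sec:disc} comments on the scope of the argument.

\subsection{Notation and preliminaries}

We write $\mu$ for area, $L=\lambda(\partial S)$, $d=\diam(S)$ and $B(S,u)=\{p:\dist(p,S)<u\}$.

Let $p\notin\partial S$, and let $y$ be a nearest point of $\partial S$, at distance $h$. The disc $B(p,h)$ lies in $S$ or in $S^\comp$, so it is disjoint from one of the discs in \eqref{roll} and tangent to it at $y$. Hence $p=y+h\eta_y$ if $p\notin S$, and $p=y-h\eta_y$ if $p\in S$. Together with \eqref{roll}, this gives two facts.
\begin{itemize}
\item[(F1)] Every $p\notin S$ has the form $y+h\eta_y$ with $y\in\partial S$ and $h=\dist(p,S)$. Conversely, if $y\in\partial S$ and $0<h<r$, then $y$ is the unique point of $S$ nearest to $y+h\eta_y$.
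\item[(F2)] If $0<\rho\le r$, every $p\in S$ belongs to a closed disc of radius $\rho$ contained in $S$. (Center it at $p$ if $\dist(p,\partial S)\ge\rho$, and at $y-\rho\eta_y$ otherwise.)
\end{itemize}

\section{Some geometrical results}\label{sec:geom}

We begin with Steiner's formula.

\begin{lem}\label{lem:steiner}
There is a number $K$ with $|K|\le L/r$ such that
\[
F(u):=\mu(B(S,u))=\mu(S)+Lu+\tfrac12Ku^2,\qquad 0<u<r .
\]
In particular, $F'\le 2L$ on $(0,r)$.
\end{lem}

\begin{proof}
Parametrize each component of $\partial S$ by arc length, $\sigma\mapsto\gamma(\sigma)$. The unit normal is $(1/r)$-Lipschitz, so $\frac{d}{d\sigma}\eta_{\gamma(\sigma)}=\kappa(\sigma)\gamma'(\sigma)$ almost everywhere, with $|\kappa|\le1/r$. By (F1), the Lipschitz map $(\sigma,h)\mapsto\gamma(\sigma)+h\eta_{\gamma(\sigma)}$, $0<h<u$, is a bijection onto $B(S,u)\setminus S$. Integrating its Jacobian $1+h\kappa(\sigma)>0$ gives the formula, with $K=\int\kappa$.
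\end{proof}

A disc that penetrates $S$ to depth $h$ captures an area at least of order $h^{3/2}$.

\begin{lem}\label{lem:lens}
If $0<h\le\rho\le r$ and $\dist(g,S)\le\rho-h$, then $\mu(B(g,\rho)\cap S)\ge\sqrt{\rho/2}\;h^{3/2}$.
\end{lem}

\begin{proof}
By (F2), $S$ contains a disc $B(c,\rho)$ with $D:=\|g-c\|\le2\rho-h$. The lens $B(g,\rho)\cap B(c,\rho)$ contains an open rhombus with diagonals $2\rho-D\ge h$ and $\sqrt{4\rho^2-D^2}\ge\sqrt{2\rho h}$.
\end{proof}

A circle that barely penetrates $S$ meets it only in directions close to the inward normal.

\begin{lem}\label{lem:angle}
Let $z=y+h\eta_y$, where $y\in\partial S$ and $0<\alpha-\delta\le h\le\alpha$. If $e$ is a unit vector with $z+\alpha e\in S$, then
\[
\|e+\eta_y\|^2\le\frac{3r\delta}{\alpha(r-\alpha)} .
\]
\end{lem}

\begin{proof}
The point $z+\alpha e$ is outside $B(y+r\eta_y,r)$, so
\[
r^2\le\|(r-h)\eta_y-\alpha e\|^2=(r-h+\alpha)^2-\alpha(r-h)\|e+\eta_y\|^2 .
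\]
Hence $\alpha(r-\alpha)\|e+\eta_y\|^2\le(r+\delta)^2-r^2\le3r\delta$.
\end{proof}

\section{The total length of the $\alpha$-edges}\label{sec:edges}

Nothing in this section is random. Let $\cX\subset S$ be finite and nonempty, and let
\[
Z=\{z\in\bbR^2:\dist(z,\cX)\ge\alpha\}
\]
be the closed set of centers of empty discs of radius $\alpha$. Fix $0<\eps\le1/4$ and put
\begin{equation}\label{delta}
\delta=\frac{\alpha(r-\alpha)}{3r}\,\eps^2\le\frac{\alpha\eps^2}{3}.
\end{equation}
We make the following assumption.
\begin{itemize}
\item[($\star$)] No three points of $\cX$ are on a line or on a circle of radius $\alpha$, and $\dist(z,S)\ge\alpha-\delta$ for all $z\in Z$.
\end{itemize}

A {\em contact} of $z\in Z$ is a point of $\cX$ at distance exactly $\alpha$ from $z$. Each $z$ has at most two. If it has two, we call $z$ a {\em corner} and let $\theta_z\in(0,\pi]$ be the angle they subtend at $z$. There are finitely many corners, and the $\alpha$-edges are exactly the segments joining the two contacts of a corner. Let $\Theta$ be the sum of $\theta_z$ over all corners. We first compare the estimator with $\alpha\Theta$.

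\begin{prp}\label{prp:edges}
Under {\em ($\star$)}, every corner has $\cos(\theta_z/2)\ge1-\eps^2$, and
\[
(1-\eps^2)\,\alpha\Theta\le\lambda(C_\alpha(\cX))\le\alpha\Theta .
\]
\end{prp}

\begin{proof}
Let $z$ be a corner with contacts $x_i=z+\alpha e_i$, $i=1,2$. By ($\star$) and (F1), $z=y+h\eta_y$ with $\alpha-\delta\le h\le\alpha$, so Lemma~\ref{lem:angle} gives $\|e_i+\eta_y\|\le\eps$. Therefore $\sin(\theta_z/2)=\|e_1-e_2\|/2\le\eps$, which implies the first claim.

The other circle of radius $\alpha$ through $x_1$ and $x_2$ has center $z'=z+\alpha(e_1+e_2)$, and
\[
\|z'-(y-\alpha\eta_y)\|=\|(h-\alpha)\eta_y+\alpha(e_1+\eta_y)+\alpha(e_2+\eta_y)\|\le\delta+2\alpha\eps<\alpha .
\]
Thus $z'\in S$ by \eqref{roll}, and $z'\notin Z$ by ($\star$). So each $\alpha$-edge comes from exactly one corner. Distinct edges share at most one point, since no three points of $\cX$ are collinear. Hence $\lambda(C_\alpha(\cX))=\sum_z2\alpha\sin(\theta_z/2)$, and we conclude with $\theta\cos(\theta/2)\le2\sin(\theta/2)\le\theta$.
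\end{proof}

The key step is that $\alpha\Theta$ can be read from the areas of the sets
\[
W_u=\{p\in\bbR^2:\dist(p,Z)>\alpha-u\},\qquad \alpha/3\le u\le\alpha .
\]
They are bounded, since the largest one is $W_\alpha=\bigcup_{x\in\cX}B(x,\alpha)$.

\begin{prp}\label{prp:poly}
Under {\em ($\star$)}, $\mu(W_u)$ is a polynomial of degree at most two in $u\in[\alpha/3,\alpha]$, and the coefficient of $u$ is $\alpha\Theta$.
\end{prp}

\begin{proof}
We sort the points of $W_\alpha\setminus W_u$ by their nearest point in $Z$; see Figure~\ref{fig:sectors}. For $z\in Z$, let $N_z$ be the set of vectors $\sum_xa_x(x-z)$, where $x$ runs over the contacts of $z$ and $a_x\ge0$. This closed convex cone is $\{0\}$, a half-line, or a sector of angle $\theta_z$.

\smallskip
(a) {\em If $z$ is a point of $Z$ nearest to $p=z+v$, then $v\in N_z$.}
Otherwise, separating $v$ from $N_z$ gives a vector $w$ with $\langle w,v\rangle>0$ and $\langle w,x-z\rangle\le0$ for every contact $x$. A small step from $z$ in the direction $w$ does not decrease the distance to any contact, and keeps the distances to the other points of $\cX$ above $\alpha$. It therefore stays in $Z$. But it gets closer to $p$, a contradiction.

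\smallskip
(b) {\em If $v\in N_z$ and $\|v\|\le2\alpha/3$, then $z$ is the unique point of $Z$ nearest to $z+v$.}
Write $v=\sum_xa_x(x-z)$ with $a_x\ge0$. Then $\sum_xa_x<1$. This is clear if $z$ has at most one contact. At a corner, projecting on the bisector gives $\|v\|\ge\alpha\cos(\theta_z/2)\sum_xa_x$, and $\cos(\theta_z/2)>2/3$ by Proposition~\ref{prp:edges}. Now let $z+w\in Z$ with $w\ne0$. For each contact $x$, the inequality $\|z+w-x\|\ge\alpha=\|z-x\|$ reads $2\langle w,x-z\rangle\le\|w\|^2$. Summing with weights $a_x$ yields $2\langle w,v\rangle<\|w\|^2$, that is, $\|v-w\|>\|v\|$.

\smallskip
By (a) and (b), the set $W_\alpha\setminus W_u=\{p:0<\dist(p,Z)\le\alpha-u\}$ is the disjoint union of the pieces
\[
\{z+v:\ v\in N_z,\ 0<\|v\|\le\alpha-u\},\qquad z\in Z .
\]
If $z$ has no contact, its piece is empty. If $z$ is a corner, its piece is a circular sector of area $\theta_z(\alpha-u)^2/2$. The points $z$ whose only contact is a given $x\in\cX$ form arcs of $\partial B(x,\alpha)$, of total angle $\phi_x$, say. Their pieces are radial segments, which fill a part of the annulus $\{p:u\le\|p-x\|<\alpha\}$ of area $\phi_x(\alpha^2-u^2)/2$. Therefore
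\[
\mu(W_u)=\mu(W_\alpha)-\frac{\Theta}{2}(\alpha-u)^2-\frac{\alpha^2-u^2}{2}\sum_{x\in\cX}\phi_x ,
\]
and the coefficient of $u$ is $\alpha\Theta$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (z) at (0,0);
\coordinate (a) at (245:3);
\coordinate (b) at (295:3);
\fill[gray!20] (z) arc (65:110:3) -- ++(290:1.4) arc (110:65:1.6) -- cycle;
\fill[gray!20] (z) arc (115:70:3) -- ++(250:1.4) arc (70:115:1.6) -- cycle;
\fill[gray!60] (z) -- (245:1.4) arc (245:295:1.4) -- cycle;
\draw (z) arc (65:110:3);
\draw (z) arc (115:70:3);
\draw[dashed] (a) -- (z) -- (b);
\draw[very thick] (a) -- (b);
\fill (z) circle (1.5pt) node[above] {$z$};
\fill (a) circle (1.5pt) node[left] {$x_1$};
\fill (b) circle (1.5pt) node[right] {$x_2$};
\node at (0,-0.85) {$\theta_z$};
\node at (1.3,0.65) {$Z$};
\node at (0,-2.05) {$W_u$};
\end{tikzpicture}
\caption{The band $W_\alpha\setminus W_u$ near the corner $z$ of an $\alpha$-edge (thick). The areas of the light annular sectors have no term linear in $u$. Only the dark sector contributes one.}
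\label{fig:sectors}
\end{figure}

It remains to compare the two polynomials.

\begin{prp}\label{prp:det}
Under {\em ($\star$)}, $|\lambda(C_\alpha(\cX))/L-1|\le9\eps^2$.
\end{prp}

\begin{proof}
For $\alpha/3\le u\le\alpha$ we have
\begin{equation}\label{squeeze}
B(S,u-\delta)\subset W_u\subset B(S,u).
\end{equation}
The first inclusion follows from ($\star$) and the triangle inequality. For the second, suppose that $h=\dist(p,S)\ge u$. If $h\ge\alpha$, then $p\in Z$. If $h<\alpha$, then (F1) shows that $p=y+h\eta_y$ and that $y+\alpha\eta_y\in Z$. In both cases $\dist(p,Z)\le\alpha-u$.

By Lemma~\ref{lem:steiner} and Proposition~\ref{prp:poly}, $q(u)=F(u)-\mu(W_u)$ is a polynomial of degree at most two on $[\alpha/3,\alpha]$, with linear coefficient $L-\alpha\Theta$. By \eqref{squeeze},
\[
0\le q(u)\le F(u)-F(u-\delta)\le2L\delta .
\]
The linear coefficient of any polynomial $q$ of degree at most two equals
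\[
\frac{3}{2\alpha}\Big(8q(2\alpha/3)-5q(\alpha/3)-3q(\alpha)\Big),
\]
as one checks on $1$, $u$ and $u^2$. Hence $|L-\alpha\Theta|\le24L\delta/\alpha\le8\eps^2L$, by \eqref{delta}. Proposition~\ref{prp:edges} now places $\lambda(C_\alpha(\cX))/L$ between $(1-\eps^2)(1-8\eps^2)\ge1-9\eps^2$ and $1+8\eps^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $0<t\le1/2$. Take $\cX=\cX_n$, $\eps=\sqrt t/3\le1/4$, and $\delta=\alpha(r-\alpha)t/(27r)$ as in \eqref{delta}. By Proposition~\ref{prp:det}, it suffices to bound the probability that ($\star$) fails. Two distinct points lie on one line and on at most two circles of radius $\alpha$, so the first part of ($\star$) holds almost surely.

For the second part, fix a maximal family $g_1,\dots,g_m$ of points of $B(S,\alpha-\delta)$ at mutual distances at least $\delta/2$. The discs $B(g_j,\delta/4)$ are disjoint and lie in a disc of radius $d+\alpha\le2d$, so $m\le64d^2/\delta^2$. Put $\rho=\alpha-\delta/2\ge\alpha/2$. If some $z\in Z$ has $\dist(z,S)<\alpha-\delta$, then $\|z-g_j\|<\delta/2$ for some $j$, and the disc $B(g_j,\rho)\subset B(z,\alpha)$ contains no sample point. Lemma~\ref{lem:lens} with $h=\delta/2$ gives $\mu(B(g_j,\rho)\cap S)\ge\sqrt\alpha\,\delta^{3/2}/6$ for every $j$. Since $\mu(S)\le\pi d^2$, the union bound yields
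\[
\P\big((\star)\text{ fails}\big)\le\frac{64d^2}{\delta^2}\exp\left(-\frac{n\sqrt\alpha\,\delta^{3/2}}{6\pi d^2}\right)\le At^{-2}\exp(-nt^{3/2}/A),
\]
for some $A\ge2$ depending only on $(\alpha,r,d)$. This gives \eqref{main} when $t\ge1/n$. When $0\le t<1/n$, the right-hand side of \eqref{main} is at least $2e^{-1/2}>1$, and there is nothing to prove. \qed

\section{Discussion}\label{sec:disc}

We close with three comments on the argument.

{\em Other distributions.}
The law of the sample enters only in Section~\ref{sec:main}. If it is supported on $S$ and has a density at least $c/\mu(S)$ there, for some $c>0$, the same proof applies with $cn$ in place of $n$ in the exponent of the union bound.

{\em Topology.}
\citet{AR} prove along the way that the $\alpha$-shape is homeomorphic to $\partial S$ with high probability. This is of independent interest, and we neither use nor reprove it. In Steiner's formula the Euler characteristic appears in the quadratic coefficient, which the three-point formula eliminates.

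{\em Higher dimensions.}
The passage from angles to edges in Proposition~\ref{prp:edges} is planar. A short chord has nearly the length of its arc, whereas a small, thin triangle inscribed in a sphere need not have nearly the area of its radial projection. We make no claim about the $\alpha$-shape in dimension three or more.

\begin{thebibliography}{99}\small

\bibitem[Aaron et~al.(2022)]{ACF}
Aaron, C., A.~Cholaquidis, and R.~Fraiman (2022). Estimation of surface area. {\em Electron. J. Stat.}~16. arXiv:2007.08484.

\bibitem[Arias-Castro and Rodr\'iguez-Casal(2017)]{AR}
Arias-Castro, E. and A.~Rodr\'iguez-Casal (2017). On estimating the perimeter using the alpha-shape. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}~53, 1051--1068. arXiv:1507.00065.

\bibitem[Attali et~al.(2024)]{ACDL}
Attali, D., M.~Cl\'emot, B.~B. Dornelas, and A.~Lieutier (2024). When alpha-complexes collapse onto codimension-1 submanifolds. arXiv:2411.10388.

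\bibitem[Chazal et~al.(2007)]{CCLT07}
Chazal, F., D.~Cohen-Steiner, A.~Lieutier, and B.~Thibert (2007). Shape smoothing using double offsets. In {\em Proc. ACM Symposium on Solid and Physical Modeling}.

\bibitem[Chazal et~al.(2009)]{CCLT09}
Chazal, F., D.~Cohen-Steiner, A.~Lieutier, and B.~Thibert (2009). Stability of curvature measures. {\em Comput. Graph. Forum}~28. arXiv:0812.1390.

\bibitem[Chazal et~al.(2010)]{CCM}
Chazal, F., D.~Cohen-Steiner, and Q.~M\'erigot (2010). Boundary measures for geometric inference. {\em Found. Comput. Math.}~10, 221--240.

\bibitem[Cohen-Steiner and Commaret(2024)]{CC}
Cohen-Steiner, D. and A.~Commaret (2024). Persistent intrinsic volumes. arXiv:2407.14469.

\bibitem[Cuevas et~al.(2012)]{CFP}
Cuevas, A., R.~Fraiman, and B.~Pateiro-L\'opez (2012). On statistical properties of sets fulfilling rolling-type conditions. {\em Adv. Appl. Probab.}~44, 311--329.

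\bibitem[Cuevas and Pateiro-L\'opez(2018)]{CP}
Cuevas, A. and B.~Pateiro-L\'opez (2018). Polynomial volume estimation and its applications. {\em J. Statist. Plann. Inference}~196, 174--184.

\bibitem[Edelsbrunner(1995)]{Edel}
Edelsbrunner, H. (1995). The union of balls and its dual shape. {\em Discrete Comput. Geom.}~13, 415--440.

\bibitem[Edelsbrunner et~al.(1983)]{EKS}
Edelsbrunner, H., D.~G. Kirkpatrick, and R.~Seidel (1983). On the shape of a set of points in the plane. {\em IEEE Trans. Inform. Theory}~29, 551--559.

\bibitem[Federer(1959)]{Federer}
Federer, H. (1959). Curvature measures. {\em Trans. Amer. Math. Soc.}~93, 418--491.

\bibitem[Hug et~al.(2017)]{HKS}
Hug, D., M.~Kiderlen, and A.~M. Svane (2017). Voronoi-based estimation of Minkowski tensors from finite point samples. {\em Discrete Comput. Geom.}~57. arXiv:1511.02394.

\bibitem[Morvan(2008)]{Morvan}
Morvan, J.-M. (2008). {\em Generalized Curvatures}. Springer.

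\bibitem[R\'enyi and Sulanke(1964)]{RS}
R\'enyi, A. and R.~Sulanke (1964). \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten II. {\em Z. Wahrsch. Verw. Gebiete}~3, 138--147.

\bibitem[Walther(1997)]{W97}
Walther, G. (1997). Granulometric smoothing. {\em Ann. Statist.}~25, 2273--2299.

\bibitem[Walther(1999)]{W99}
Walther, G. (1999). On a generalization of Blaschke's rolling theorem and the smoothing of surfaces. {\em Math. Methods Appl. Sci.}~22, 301--316.

\end{thebibliography}

\end{document}
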